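\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ve}{V_{\rm eff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Universality in the two matrix model]{Universality in the two
matrix model:\\ a reduction to the one matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Hermitian two matrix model with an even polynomial potential
$V$ for the first matrix and the potential $y^4/4$ for the second. In the
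one-cut regular case, Duits and Kuijlaars obtained the limiting density and
the sine and Airy limits for the first matrix from a $4\times4$
Riemann--Hilbert problem. We deduce these results from the classical theorem
on a single unitary ensemble. The even and odd parts of the correlation kernel
are exact averages of Christoffel--Darboux kernels with random weights, and
Lagrange interpolation shows that these weights are close to a fixed one.
No divisibility condition on the matrix size is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two matrix model}
Let $V$ be a nonconstant even polynomial with positive leading coefficient,
and let $\tau>0$. We study a random pair of $n\times n$ Hermitian matrices
with law proportional to
\[
 \exp\bigl(-n\Tr(V(M_1)+\tfrac14M_2^4-\tau M_1M_2)\bigr)\,dM_1\,dM_2 .
\]
There are polynomials $p_k,q_k$ of degree $k$, depending on $n$, that are
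biorthonormal for the weight $e^{-n(V(x)+y^4/4-\tau xy)}$ on $\R^2$
\cite{EMcL}. The eigenvalues of $M_1$ form a determinantal process \cite{EM}
with kernel
\begin{equation}\label{K11}
 K_{11}^{(n)}(x,y)=\sum_{k=0}^{n-1}p_k(x)
 \int_\R q_k(s)\,e^{-n(V(y)+s^4/4-\tau ys)}\,ds .
\end{equation}

Duits and Kuijlaars \cite{DK} found the global and local limits of this kernel
in the one-cut regular case. Mo \cite{Mo} extended their work to several cuts,
and Duits, Kuijlaars and Mo \cite{DKM} added a quadratic term to the second
potential. These are the only earlier proofs that we know. Each is a steepest
descent analysis of a $4\times4$ Riemann--Hilbert problem, and needs a
four-sheeted Riemann surface, unbounded lenses, and global and local
parametrices. We give a proof of the theorems of \cite{DK} that needs none of
these constructions and uses no result of the three papers. It does not cover
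the extensions in \cite{DKM,Mo}, and it does not give strong asymptotics for
the polynomials $p_k$.

\subsection{Unitary ensembles}
We write $S(\mu)$ for the support of a measure $\mu$, and
\[
 U^\mu(z)=-\int\log|z-s|\,d\mu(s),\qquad
 I(\mu,\nu)=\int U^\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).
\]
Let $Q$ be even and real analytic on $\R$, with $Q(x)/\log(1+x^2)\to\infty$ as
$x\to\infty$. Its equilibrium measure $\mu$ minimizes $I(\mu)+\int Q\,d\mu$
over probability measures on $\R$. There is a constant $C_Q$ such that
$2U^\mu+Q\ge C_Q$ on $\R$, with equality on $S(\mu)$ \cite{ST}. We call $\mu$
\emph{one-cut regular} if $S(\mu)=[-a,a]$, its density $\varrho$ is
$\sqrt{a^2-x^2}$ times a positive real analytic function on $[-a,a]$, and the
inequality is strict for $|x|>a$.

Let $\psi_k$ be $e^{-nQ/2}$ times the orthonormal polynomial of degree $k$ for
the weight $e^{-nQ}$, and put $K_k(x,y)=\sum_{l<k}\psi_l(x)\psi_l(y)$. The one
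substantial result that we import is due to Deift, Kriecherbauer, McLaughlin,
Venakides and Zhou. It is applied to a single fixed $Q$.

\begin{theorem}[\cite{DKMVZ}]\label{thm:one}
Suppose that $\mu$ is one-cut regular, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] $n^{-1}K_n(x,x)\to\varrho(x)$, uniformly on compact subsets of $\R$.
\item[(b)] If $|x^*|<a$, put $s_n=n\varrho(x^*)$. If $x^*=a$, put
$s_n=(\rho n)^{2/3}$, where $\varrho(x)\sim\frac\rho\pi\sqrt{a-x}$ as
$x\nearrow a$. Then $s_n^{-1}K_n(x^*+u/s_n,x^*+v/s_n)$ converges, locally
uniformly in $(u,v)\in\R^2$, to
\begin{equation}\label{limits}
 \frac{\sin\pi(u-v)}{\pi(u-v)}\qquad\text{or}\qquad
 \frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v},
\end{equation}
respectively.
\item[(c)] Let $j\in\{0,-1\}$. On every compact subset of $\R$,
\[
 |\psi_{n+j}(x)|\le Cn^{1/6}\exp\bigl(-cn(|x|-a)_+^{3/2}\bigr)
\]
with constants $C,c>0$. For $x=a\cos\theta$ with $0<\theta<\pi$ and
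$a-|x|\ge n^{-2/3}$,
\[
 \psi_{n+j}(x)=\frac{\sqrt{2/\pi}}{(a^2-x^2)^{1/4}}
 \Bigl[\cos\bigl(n\pi\mu([x,a])+(j+\tfrac12)\theta-\tfrac\pi4\bigr)
 +O\Bigl(\frac1{n(a-|x|)^{3/2}}\Bigr)\Bigr].
\]
\end{enumerate}
\end{theorem}

Part (c) is the one-cut case of the Plancherel--Rotach formulas of
\cite{DKMVZ}, with the Airy functions replaced by their usual bounds and
expansions. The passage to the kernel limits is presented in \cite{K2}; see
also \cite{KSSV}.

\subsection{Mixtures of unitary ensembles}
Our proof has three steps. We first write the even and odd parts of
\eqref{K11} as averages of Christoffel--Darboux kernels. The random weight is
determined by a Coulomb gas with three levels of particles. Next we show that
the logarithm of this weight differs from a fixed function by $O(\log^2n)$.
Finally we show that such a change does not affect the limits in
Theorem~\ref{thm:one}.

Several of the ideas come from earlier work. The vector equilibrium problem is
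that of \cite{DK}. Kuijlaars \cite{K1} represented Nikishin ensembles as
marginals of larger particle systems. Hardy and Kuijlaars \cite{HK1} did so for
a Wishart model, in which the extra particles occupy zeros of a Bessel function
and thereby obey an upper constraint. Our first step follows their computation,
once a Nikishin structure has been found for Pearcey integrals. It also supplies
a direct route from the eigenvalue density to the equilibrium problem, which
was asked for in \cite{DKM2}. G\"otze and Venker \cite{GV} proved universality
for other particle systems by averaging over unitary ensembles. Probabilistic
bounds for Lagrange polynomials were used by Ameur \cite{Am}; see also
\cite{AMR}. Fixed point arguments across the levels of a Nikishin system occur
in \cite{Ap,GL}. The last step is a variant of Lubinsky's comparison of
reproducing kernels \cite{Lu}.

\section{Statement of results}

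\subsection{The equilibrium problem}
Let $d\sigma(z)=\frac{\sqrt3}{2\pi}\tau^{4/3}|z|^{1/3}|dz|$ on $i\R$. The
problem of \cite{DK} asks for the minimum of
\begin{multline}\label{energy}
 I(\nu_1)+I(\nu_2)+I(\nu_3)-I(\nu_1,\nu_2)-I(\nu_2,\nu_3)\\
 +\int\bigl(V(x)-\tfrac34\tau^{4/3}|x|^{4/3}\bigr)\,d\nu_1(x).
\end{multline}
Here $\nu_1,\nu_2,\nu_3$ are measures on $\R$, $i\R$, $\R$ with masses $1$,
$2/3$, $1/3$. They have finite energy, they integrate $\log(1+|z|)$, and
$\nu_2\le\sigma$.

Let $(\mu_1,\mu_2,\mu_3)$ be a minimizer. The theorems take it as given; for
its existence see \cite{DK} or the general theory in \cite{HK2}. All the
properties of $\mu_2$ and $\mu_3$ that we need are proved in
Section~\ref{sec:eq}. Freezing these two measures shows that $\mu_1$ is the
equilibrium measure of
\[
 \Ve(x)=V(x)-\tfrac34\tau^{4/3}|x|^{4/3}-U^{\mu_2}(x).
\]
As in \cite{DK}, \emph{we assume throughout that $\mu_1$ is one-cut regular}.
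From now on $a$, $\varrho$, $\psi_k$ and $K_k$ refer to $Q=\Ve$, which will be
shown to be real analytic.

\subsection{Global and local eigenvalue regimes}
The next two theorems are the main results of \cite{DK}, where they are stated
for $n$ divisible by three.

\begin{theorem}\label{thm:global}
As $n\to\infty$, we have $n^{-1}K_{11}^{(n)}(x,x)\to\varrho(x)$ uniformly
on $\R$.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $x^*\in(-a,a]$ and let $s_n$ be as in Theorem~\ref{thm:one}(b). Let
$\mathbb K$ be the first kernel in \eqref{limits} if $|x^*|<a$, and the second
if $x^*=a$. For every $k\ge1$, locally uniformly in $(u_1,\dots,u_k)\in\R^k$,
\[
 \lim_{n\to\infty}\det\Bigl(\frac1{s_n}K_{11}^{(n)}
 \Bigl(x^*+\frac{u_i}{s_n},x^*+\frac{u_j}{s_n}\Bigr)\Bigr)_{i,j=1}^k
 =\det\bigl(\mathbb K(u_i,u_j)\bigr)_{i,j=1}^k .
\]
\end{theorem}

Both will follow from a comparison of the two matrix model with a unitary
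ensemble.

\begin{theorem}\label{thm:compare}
Uniformly for $x,y$ in a compact subset of $\R$ with $|x-y|=O(n^{-2/3})$,
\[
 e^{n(\Ve(y)-\Ve(x))/2}K_{11}^{(n)}(x,y)=K_n(x,y)+O(n^{1/3}\log^6n).
\]
\end{theorem}

\subsection{Overview of the rest of the paper}
The gas is constructed in Section~\ref{sec:gas}, and Section~\ref{sec:eq}
treats the equilibrium measures. Section~\ref{sec:rigid} bounds the random
weight, and Section~\ref{sec:stable} compares its kernel with $K_n$. The
theorems are proved in Section~\ref{sec:proofs}.

We take $n$ large. Positive constants $C,c$ do not depend on $n$ or on the
particles, and $A\asymp B$ means $cB\le A\le CB$. Vandermonde determinants are
denoted by $\Delta$. We use the classical polynomial inequalities of Markov,
Chebyshev and Nikolskii, the last in the form
$\max_JP^2\le(\deg P+1)^2|J|^{-1}\int_JP^2$ for an interval $J$.

\section{The first step: a gas with three levels}\label{sec:gas}

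\subsection{Pearcey integrals}
Put $\lambda=n^{3/4}\tau$ and
\[
 \phi(z)=\int_\R e^{-y^4/4+zy}\,dy,\qquad
 \Psi(\xi)=\frac1{2\pi i}\int_{\infty e^{-\pi i/4}}^{\infty e^{\pi i/4}}
 e^{y^4/4-\xi y}\,dy .
\]
Then $\phi'''=z\phi$ and $\Psi'''=-\xi\Psi$. The saddle point method gives
the standard formulas
\begin{align*}
 \phi(\xi)&\sim C\xi^{-1/3}e^{\frac34\xi^{4/3}},&&\xi\to+\infty,\\
 \phi(i\xi)&=C\xi^{-1/3}e^{-\frac38\xi^{4/3}}
 \bigl(\cos(\tfrac{3\sqrt3}8\xi^{4/3}-\tfrac\pi6)+o(1)\bigr),&&\xi\to+\infty,\\
 \Psi(\xi)&\sim C\xi^{-1/3}e^{-\frac34\xi^{4/3}},&&\xi\to\infty,\ \Re\xi\ge0,
\end{align*}
together with their differentiated forms. By a theorem of P\'olya \cite{Po},
all zeros of $\phi$ are imaginary. Denote them by $\pm i\xi_k$, with
$0<\xi_1\le\xi_2\le\cdots$. Then $\frac{3\sqrt3}{8\pi}\xi_k^{4/3}-k$ has a
finite limit. Put $t_k=\xi_k^2/\lambda^2$ and $\T=\{t_1,t_2,\dots\}$. Since
$\phi$ is even and of order $4/3$,
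\begin{equation}\label{product}
 \phi(\lambda z)=\phi(0)\prod_k(1+z^2/t_k).
\end{equation}

\begin{lemma}\label{lem:nik}
The zeros of $\phi$ are simple. There is a measure $\beta$ on $(0,\infty)$,
with density $\asymp s^{-1/2}(1+\lambda\sqrt s)^{1/3}$, such that the functions
\[
 B(t)=\int\frac{d\beta(s)}{t+s},\qquad f(x)=\sum_k\frac1{x+t_k},\qquad
 g(x)=\sum_k\frac{xB(t_k)}{x+t_k}
\]
satisfy
\[
 \frac{\phi'}{\phi}(\lambda z)=\frac2\lambda\,zf(z^2),\qquad
 \frac{\phi''}{\phi}(\lambda z)=\frac{\phi''}{\phi}(0)+\frac2\lambda\,g(z^2).
\]
\end{lemma}

\begin{proof}
Along a horizontal line, $\Re(\Psi''\overline\Psi)-\frac12|\Psi'|^2$ has
derivative $-\Re\xi\,|\Psi|^2$ and tends to zero at $+\infty$. It is therefore
positive for $\Re\xi\ge0$. In this half-plane $\Psi$ thus has no zeros and
$\Re(\Psi''/\Psi)>0$.

The function $m=-\Psi'/\Psi$ satisfies $m'=m^2-\Psi''/\Psi$, so $\Re m'<0$
wherever $\Re m=0$. As $m\sim\xi^{1/3}$, the function $\Re m$ is positive far to
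the right, and it cannot have a rightmost zero on a horizontal half-line. Hence
$\Re m>0$ for $\Re\xi\ge0$. Poisson's formula now gives
\[
 \frac{m(\lambda\sqrt t)}{\sqrt t}=\int\frac{d\beta(s)}{t+s}=B(t),\qquad
 d\beta(s)=\frac{\Re m(i\lambda\sqrt s)}{\pi\sqrt s}\,ds,
\]
and the density has the stated size.

The function $\Phi(\xi)=\phi(i\xi)$ solves $\Phi'''=\xi\Phi$. Consequently
$\Phi\Psi''-\Phi'\Psi'+\Phi''\Psi$ is constant, and its limit at $+\infty$ is
zero. Thus $\Phi''(\xi_k)=-m(\xi_k)\Phi'(\xi_k)$. A multiple zero would force
$\Phi\equiv0$, so the zeros are simple, and $\phi''/\phi$ has residue
$\pm im(\xi_k)$ at $\pm i\xi_k$. It follows that
\[
 \frac{\phi''(z)}{\phi(z)}-\sum_k\frac{2z^2m(\xi_k)}{\xi_k(z^2+\xi_k^2)}
\]
is even and entire. Use \eqref{product} and
$\phi''/\phi=(\phi'/\phi)'+(\phi'/\phi)^2$ to see that it grows at most
polynomially on the circles $|z|=(\xi_k+\xi_{k+1})/2$. It is therefore a
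polynomial. On $\R$ it is $o(z^2)$, so it is constant. This proves the second
formula, and the first is the logarithmic derivative of \eqref{product}.
\end{proof}

For later use we record that
\begin{equation}\label{lattice}
 \tfrac{3\sqrt3}{8\pi}\,n\tau^{4/3}t_k^{2/3}=k+O(1),\qquad
 t_1\asymp n^{-3/2},\qquad t_{k+1}-t_k\asymp t_k^{1/3}/n .
\end{equation}

\subsection{The gas}
Fix a parity $\eps\in\{0,1\}$. Let $N_1$ be the number of integers in $[0,n)$
with this parity. Define $N_2,N_3$ by the following table, whose last column
will be used in Section~\ref{sec:rigid}.
\begin{equation}\label{table}
\begin{array}{c|ccc|c}
 \eps&N_1&N_2&N_3&(\gamma_2,\gamma_3)\\ \hline
 0&3k&2k&k&(4/3,7/3)\\
 0&3k+1&2k&k&(7/3,7/3)\\
 0&3k+2&2k+1&k+1&(7/3,4/3)\\
 1&3k&2k&k&(7/3,4/3)\\
 1&3k+1&2k+1&k&(4/3,7/3)\\
 1&3k+2&2k+1&k&(7/3,7/3)
\end{array}
\end{equation}
Here $\gamma_2=N_1+N_3-2N_2+\frac43+\eps$ and
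$\gamma_3=N_2-2N_3+\frac73-\eps$. On $(0,\infty)$ put
$V_1(x)=V(\sqrt x)-\frac34\tau^{4/3}x^{2/3}$, $V_2=V_3=0$, and
\[
 d\kappa_1=x^{\eps-1/2}\phi(\lambda\sqrt x)e^{-\frac34n\tau^{4/3}x^{2/3}}dx,
 \quad\kappa_2=\sum_kt_k^{1-\eps}\delta_{t_k},\quad
 d\kappa_3=s^\eps\,d\beta(s).
\]
The density of $\kappa_1$ is $\asymp x^{\eps-1/2}(1+\lambda\sqrt x)^{-1/3}$.
The gas consists of sets $X_j$ of $N_j$ particles, $j=1,2,3$, with law
proportional to
\begin{equation}\label{gas}
 \frac{\Delta(X_1)^2\Delta(X_2)^2\Delta(X_3)^2}
 {\prod_{x\in X_1,\,t\in X_2}(x+t)\prod_{t\in X_2,\,s\in X_3}(t+s)}
 \prod_{j=1}^3\prod_{p\in X_j}e^{-nV_j(p)}\,d\kappa_j(p).
\end{equation}
We write $\E_\eps$ for its expectation. The second level defines an even weight
on $\R$,
\begin{equation}\label{weight}
 w(z)=\frac{e^{-nV(z)}\phi(\lambda z)}{\prod_{t\in X_2}(z^2+t)}
 =\mathrm{const}\cdot e^{-nV(z)}\prod_{t\in\T\setminus X_2}(1+z^2/t).
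\end{equation}
Let $K_w$ be the reproducing kernel of
$\{P\sqrt w:\deg P<n\}\subset L^2(\R)$. Its part of parity $\eps$ is
$K_w^\eps(x,y)=\frac12\bigl(K_w(x,y)+(-1)^\eps K_w(-x,y)\bigr)$.

\begin{proposition}\label{prop:mix}
The measure \eqref{gas} is finite, and
\[
 K_{11}^{(n)}(x,y)=\sum_{\eps=0}^1
 \E_\eps\Bigl[\sqrt{w(y)/w(x)}\,K_w^\eps(x,y)\Bigr].
\]
\end{proposition}

\begin{proof}
The kernel \eqref{K11} arises by biorthogonalizing the functions $z^k$ and
$e^{-nV(z)}\phi^{(k)}(\lambda z)$, $k<n$. Opposite parities are orthogonal. So
the kernel is the sum over $\eps$ of the kernels of the families
\[
 \varphi_k(z)=z^{2k+\eps},\qquad
 \chi_k(z)=e^{-nV(z)}\phi^{(2k+\eps)}(\lambda z),\qquad 0\le k<N_1.
\]
By Cramer's rule and Andr\'eief's identity, such a kernel equals
\begin{equation}\label{cramer}
 N_1\,\frac{\int\det[\varphi_k(z_i)]_{z_1=x}\det[\chi_k(z_i)]_{z_1=y}
 \,dz_2\cdots dz_{N_1}}
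 {\int\det[\varphi_k(z_i)]\det[\chi_k(z_i)]\,dz_1\cdots dz_{N_1}} .
\end{equation}

We expand $\det[\chi_k(z_i)]$ by applying one identity twice. Suppose that
$u_l(x)=x^{e_l}\int v_l(y)(x+y)^{-1}d\omega(y)$ for $l=1,\dots,M$, with
integers $0\le e_l\le r$ and absolutely convergent integrals over $(0,\infty)$.
Then
\begin{multline}\label{cauchy}
 \det\bigl[1,x_i,\dots,x_i^{r-1},u_1(x_i),\dots,u_M(x_i)\bigr]_{i=1}^{r+M}\\
 =\frac{\pm1}{M!}\int\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}
 \det\bigl[y_j^{e_l}v_l(y_j)\bigr]\,d\omega(y_1)\cdots d\omega(y_M),
\end{multline}
with a sign independent of $x$. To see this, take the integrals out of the
determinant. Column operations replace $x^{e_l}/(x+y)$ by $(-y)^{e_l}/(x+y)$.
Evaluate the resulting Cauchy--Vandermonde determinant and symmetrize in $y$.

By the differential equation, $\phi^{(3j+i)}$ for $0\le i\le2$ is
$z^j\phi^{(i)}$ plus a combination of terms $z^{j'}\phi^{(i')}$, $0\le i'\le2$,
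with $3j'+i'$ smaller and of the same parity. Put $x=z^2$ and divide the
$\chi_k$ by $z^\eps e^{-nV(z)}\phi(\lambda z)$. By Lemma~\ref{lem:nik}, a
triangular change of basis turns them into the first $N_1$ terms of
\[
 1,\,g,\,xf,\,x,\,xg,\,x^2f,\dots\quad(\eps=0),\qquad
 f,\,1,\,g,\,xf,\,x,\,xg,\dots\quad(\eps=1).
\]
Exactly $N_2$ of these terms are not monomials. Apply \eqref{cauchy} with
$\omega=\sum_k\delta_{t_k}$. After a factor $t^{1-\eps}$ is removed, the new
determinant is built from the first $N_2$ terms of
\[
 B,\,1,\,tB,\,t,\dots\quad(\eps=0),\qquad
 1,\,tB,\,t,\,t^2B,\dots\quad(\eps=1).
\]
Exactly $N_3$ of these contain $B$. Apply \eqref{cauchy} with $\omega=\beta$;
the last determinant is $\Delta(s)\prod_js_j^\eps$. In both applications the
order of the lists ensures that $e_l\le r$. The outcome is
\[
 \det[\chi_k(z_i)]=\mathrm{const}\cdot\int\det[\varphi_k(z_i)w(z_i)]\,
 d\Pi(X_2,X_3),
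\]
where the constant is nonzero and the positive measure $\Pi$ collects the
factors of \eqref{gas} that do not involve $X_1$.

Thus the denominator of \eqref{cramer}, which is finite, is a nonzero multiple
of the mass of \eqref{gas}. Substitute the expansion in the numerator as well.
Since $\det[\varphi_k(z_i)w(z_i)]$ has a sign independent of $X_2$, Fubini's
theorem applies. We obtain the $\E_\eps$-average of \eqref{cramer} with
$\chi_k$ replaced by $\varphi_kw$, and that kernel is
$\sqrt{w(y)/w(x)}\,K_w^\eps(x,y)$.
\end{proof}

\section{Analysis of the equilibrium problem}\label{sec:eq}

\subsection{The measures $\mu_2$ and $\mu_3$}
Write $U_j=U^{\mu_j}$ and $F=2U_2-U_1-U_3$.

\begin{lemma}\label{lem:eq}
\begin{enumerate}
\item[(a)] Each $\mu_j$ is invariant under $z\mapsto-z$. The density of $\mu_3$
is bounded, continuous and positive, and $2U_3=U_2$ on $\R$.
\item[(b)] $F$ is continuous, $F\le0$ on $\C$, and $F=0$ on $S(\sigma-\mu_2)$.
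Moreover $F(0)<0$.
\item[(c)] $\mu_j(\{|z|\ge R\})\le CR^{-1/2}$ for $R>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta\ne0$ be a difference of two measures of equal mass that have
finite energy and integrate $\log(1+|z|)$. Then $I(\eta)>0$ \cite{Si}. On
triples of such differences the quadratic part of \eqref{energy} equals
$\frac12\bigl(I(\eta_1)+I(\eta_1-\eta_2)+I(\eta_2-\eta_3)+I(\eta_3)\bigr)$.
The functional is thus strictly convex, so its minimizer is unique and hence
symmetric.

Let $\hat\mu$ be the measure on $\R$ with density
$\frac1{2\pi}\int|s|(x^2+|s|^2)^{-1}d\mu_2(s)$. This density is positive. It is
bounded and continuous because $\mu_2\le\sigma$ gives
$\int|s|^{-1}d\mu_2<\infty$. The measure $\hat\mu$ is admissible as a third
component, and $2U^{\hat\mu}=U_2$ on $\R$ by Poisson's formula. Therefore
$I(\nu_3)-I(\mu_2,\nu_3)=I(\nu_3-\hat\mu)-I(\hat\mu)$, which shows that
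$\mu_3=\hat\mu$.

(b) The three densities are $O(1+|s|^{1/3})$, so the $U_j$ are continuous.
We claim that
\[
 \widehat U_j(z):=U_j(z)+\|\mu_j\|\log|z|=-\int\log|1-s/z|\,d\mu_j(s)\to0
 \qquad(z\to\infty).
\]
On $|s-z|\ge|z|/2$ use dominated convergence. The region
$|z|^{-1}\le|s-z|<|z|/2$ contributes at most
$2\log|z|\,\mu_j(\{|s|\ge|z|/2\})\to0$. On $|s-z|<|z|^{-1}$ use the bound on
the density. Hence $F=2\widehat U_2-\widehat U_1-\widehat U_3$ is continuous on
the Riemann sphere, with $F(\infty)=0$.

If $F(p)>F(q)$ for some $p\in S(\mu_2)$ and $q\in S(\sigma-\mu_2)$, moving a
little mass from near $p$ to near $q$ would lower \eqref{energy}. Also, $F$ is
subharmonic off $S(\mu_2)$, and $S(\sigma-\mu_2)$ is unbounded. By the maximum
principle,
\[
 \max F=\sup_{S(\mu_2)}F\le\inf_{S(\sigma-\mu_2)}F\le F(\infty)=0 .
\]
All these quantities are therefore zero. For small $y>0$ we have
$U_1(iy)\le U_1(0)$, and $U_3(iy)\le U_3(0)-cy$ because $\mu_3$ has positive
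density at the origin. Furthermore
\[
 U_2(iy)-U_2(0)\ge-\frac12\int\log(1+y^2/|s|^2)\,d\sigma(s)=-Cy^{4/3}.
\]
Thus $F(0)<F(iy)\le0$.

(c) Let $\mathcal Pu(x)=\frac2\pi\int_0^\infty\frac{x\,u(y)}{x^2+y^2}\,dy$.
This operator fixes constants and multiplies $x^{-1/2}$ by $\sqrt2$. For $x>0$
put
\[
 \vartheta(x)=-\widehat U_2(x)=\frac12\int\log(1+|s|^2/x^2)\,d\mu_2(s).
\]
Poisson's formula in the upper half-plane and (a) give
$-\widehat U_3(iy)=\frac12\mathcal P\vartheta(y)$. Poisson's formula in the
right half-plane, with $2\widehat U_2=F+\widehat U_1+\widehat U_3$, then gives
\[
 \vartheta=\tfrac14\mathcal P^2\vartheta
 -\tfrac12\mathcal P\bigl[(F+\widehat U_1)(i\,\cdot)\bigr].
\]
The set $i\R\setminus S(\sigma-\mu_2)$ has $\sigma$-measure at most $2/3$, and
hence finite length. So $F(i\,\cdot)$ is bounded and integrable. Also
$|\widehat U_1(iy)|\le Cy^{-1/2}$. Thus
$\vartheta\le\frac14\mathcal P^2\vartheta+Cx^{-1/2}$.

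For $\eta>0$ the number $M_\eta=\sup_x\vartheta(x)/(x^{-1/2}+\eta)$ is finite,
and the last inequality gives $M_\eta\le\frac12M_\eta+C$. Letting $\eta\to0$ we
get $\vartheta(x)\le Cx^{-1/2}$, and then $-\widehat U_3(iy)\le Cy^{-1/2}$.
These two functions dominate constant multiples of the tails of $\mu_2$ and
$\mu_3$. For $\mu_1$ there is nothing to prove.
\end{proof}

\subsection{The effective potential}
Fix $c_0>0$ such that
\begin{equation}\label{c0}
 F(iy)\le-c_0\qquad\text{for }y^2\le2c_0 .
\end{equation}
Let $\tilde\mu_j$ and $\tilde\sigma$ be the images of $\mu_j/2$ and $\sigma/2$
under $z\mapsto|z|^2$. Then $n\|\tilde\mu_j\|=N_j+O(1)$ and
$\tilde\sigma([0,t])=\frac{3\sqrt3}{8\pi}\tau^{4/3}t^{2/3}$. For intervals $J$
of length at most one, and for $R>0$,
\begin{equation}\label{regular}
 \tilde\mu_j(J)\le C|J|^{1/2},\qquad\tilde\mu_j([R,\infty))\le CR^{-1/4}.
\end{equation}
Since $\int\log(1+x^2/t)\,d\tilde\sigma(t)=\frac34\tau^{4/3}|x|^{4/3}$, we have
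\begin{equation}\label{Veff}
 \Ve(x)=V(x)-U_2(0)-\int\log(1+x^2/t)\,d(\tilde\sigma-\tilde\mu_2)(t).
\end{equation}
By \eqref{c0} and Lemma~\ref{lem:eq}(b), the measure
$\tilde\sigma-\tilde\mu_2$ is supported in $[2c_0,\infty)$. Hence $\Ve$ is real
analytic, and Theorem~\ref{thm:one} applies to it.

\begin{lemma}\label{lem:crude}
Every sufficiently large $b>a$ has the following properties. Let $v$ be
$e^{-n\Ve}$ or any of the weights \eqref{weight}. Then $|(\log v)'|\le Cn$ on
$[-b,b]$. If $\deg P\le2n$ and $\int_\R P^2v=1$, then
\[
 P(x)^2v(x)\le Cn^3\quad(|x|\le b),\qquad
 P(x)^2v(x)\le e^{-n}x^{-2}\quad(|x|\ge b).
\]
\end{lemma}

\begin{proof}
In the second form of \eqref{weight}, the logarithmic derivative of the product
is at most $\lambda(\phi'/\phi)(\lambda|x|)\le Cn$ in modulus on $[-b,b]$. This
gives the first claim. Nikolskii's inequality on intervals of length $1/n$ then
gives the second.

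Both $U_2(x)$ and $\prod_{t\in X_2}(x^2+t)^{-1}$ decrease in $|x|$. So for
$|y|\le1\le|x|$,
\[
 v(x)/v(y)\le\exp\bigl(-n(V(x)-\tfrac34\tau^{4/3}|x|^{4/3}-C)\bigr).
\]
Moreover $P(x)^2\le(C|x|)^{4n}\int_{-1}^1P^2$ by the inequalities of Chebyshev
and Nikolskii. Since $\deg V\ge2$, the last claim follows for large $b$.
\end{proof}

We fix such a $b$, and put
$\mathcal D=\{z:|\Re z|<b+1,\ |\Im z|<\sqrt{c_0}/2\}$.

\section{The second step: rigidity of the gas}\label{sec:rigid}

Define $h$ on $\R$ by $w=\mathrm{const}\cdot e^{-n\Ve+h}$ and $h(0)=0$.

\begin{proposition}\label{prop:rigid}
Let $3\log n\le r\le\sqrt n$. For either parity, with probability at least
$1-e^{-r}$, the function $h$ extends analytically to $\mathcal D$ and satisfies
$|\Re h|\le Cr\log n$ there. The constant is independent of $r$.
\end{proposition}

The proof compares the gas with a deterministic configuration. In each of them,
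moving one particle cannot increase the density \eqref{gas} by much. An
interpolation identity then bounds the discrepancy on each level by half the
sum of the discrepancies on the adjacent levels.

\subsection{The largest particle}

\begin{lemma}\label{lem:tail}
There is $C_0\ge1$ such that, with $L=C_0r\log n$, all particles lie in
$(0,e^L]$ with probability at least $1-\frac12e^{-r}$.
\end{lemma}

\begin{proof}
Given all the other particles, a particle of level $1$ is the square of a
variable with density $P^2w$, where $\deg P<n$. By Lemma~\ref{lem:crude},
$X_1\subset(0,b^2]$ except with probability $Cne^{-n}$.

Let $\{j,j'\}=\{2,3\}$, $\Lambda=e^{12r}$ and $R\ge n^3$. Condition on
everything except one particle $p$ of level $j$, and suppose that
$X_1\subset(0,R]$. Let $k-1$ be the number of other particles of level $j$
above $\Lambda R$, and let $z$ be the smallest of them, or $\infty$ if there is
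none. Let $l$ be the number of particles of level $j'$ above $R$. We claim that
if
\begin{equation}\label{few}
 e:=2k+\gamma_j-\tfrac{10}3-l\ge0,
\end{equation}
then $\Lambda R<p<z$ has conditional probability at most $Cn^3\Lambda^{-1/3}$.

Let $\mathfrak m$ be Lebesgue measure if $j=3$, and
$n^{-1}\sum_it_i^{1/3}\delta_{t_i}$ if $j=2$. By \eqref{lattice}, an interval
$[x,x']$ with $x\ge1$ and $x'-x\ge x^{1/3}$ has $\mathfrak m$-measure comparable
to its length. For $x\ge nR$, the product of the factors $1+s/x$ over all
particles $s\le R$ lies between two constants. Count the powers of $x$ in
\eqref{gas}, using the definition of $\gamma_j$. On $[nR,z)$ the conditional law
of $p$ is then comparable to a constant multiple of
$A(1/x)^2G(x)\,x^{-4/3}d\mathfrak m(x)$, where
\[
 A(y)=\prod_{p'\le\Lambda R}(1-p'y),\qquad
 G(x)=x^{-e}\prod_{p'>\Lambda R}(p'-x)^2\prod_{s\in X_{j'},\,s>R}(x+s)^{-1},
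\]
and $p'$ runs over the other particles of level $j$. The function $G$ is
nonincreasing on $(0,z)$.

Let $M$ be the maximum of $|A|$ on $[0,1/(nR)]$. By Markov's inequality,
$|A|\ge M/2$ on a subinterval of length $1/(4n^3R)$. The map $x=1/y$ takes the
right half of this subinterval to an interval $[x_0,x_1]\subset[nR,8n^3R]$ with
$x_1\ge x_0(1+1/(8n^2))$. For the measure just described, $[x_0,x_1]$ has mass
at least $cM^2G(\Lambda R)\,n^{-3}R^{-1/3}$, while $(\Lambda R,z)$ has mass at
most $CM^2G(\Lambda R)(\Lambda R)^{-1/3}$. The claim follows.

Write $k_j(R)$ for the number of particles of level $j$ above $R$. Take a union
bound over all particles and over $R=\Lambda^in^3$, $0\le i\le2\log_2n+2$.
Outside an event of probability $\frac12e^{-r}$, condition \eqref{few} fails for
the smallest particle of level $j$ above $\Lambda R$, if there is one. As $e$
is an integer, this means that
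\[
 k_j(\Lambda R)\ge1\quad\Longrightarrow\quad
 k_{j'}(R)\ge2k_j(\Lambda R)+\gamma_j-\tfrac73 .
\]
By \eqref{table}, both $\gamma_2$ and $\gamma_3$ are at least $4/3$, and one of
them is $7/3$. So if $k=k_j(\Lambda^2R)\ge1$, two applications give
$k_j(R)\ge4k-2\ge2k$. There are fewer than $n$ particles on each level. Hence
none exceeds $n^3\Lambda^{2\log_2n+2}$.
\end{proof}

\subsection{A reference configuration}
Let $P_j$ be the monic polynomial with zero set $X_j$, and put $P_0=P_4=1$.
For $p\in X_j$ and $x>0$ define
\[
 \ell_p(x)=\prod_{p'\in X_j\setminus\{p\}}\frac{x-p'}{p-p'},\qquad
 W_j(x)=\frac{e^{-nV_j(x)}}{|P_{j-1}(-x)P_{j+1}(-x)|}.
\]
The same objects built from sets $Y_j$ are denoted by $\bar P_j$, $\bar\ell_q$
and $\bar W_j$. Finally put
\[
 F_1(x)=(2U_1+\Ve)(\sqrt x)-C_{\Ve},\qquad F_2(x)=F(i\sqrt x),\qquad F_3=0 .
\]

\begin{lemma}\label{lem:ref}
There are deterministic sets $Y_j\subset[cn^{-2},n^5]$ of $N_j$ points, with
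$Y_1\subset(0,a^2]$ and $\T\cap[0,c_0]\subset Y_2\subset\T$, such that
\begin{equation}\label{count}
 \#(Y_j\cap[0,x])=n\tilde\mu_j([0,x])+O(1)\qquad(x\ge0).
\end{equation}
For $q\in Y_j$ and $p\in S(\kappa_j)\setminus Y_j$ with $0<p\le e^L$, we have
$F_j(q)\le0$ and
\begin{equation}\label{refmove}
 \bar\ell_q(p)^2\,\bar W_j(p)/\bar W_j(q)\le e^{CL+nF_j(q)}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,3$ take the quantiles of $\tilde\mu_j/\|\tilde\mu_j\|$ at the levels
$(k-\frac12)/N_j$. By \eqref{regular} they lie in $[cn^{-2},Cn^4]$ and are at
least $cn^{-2}$ apart. We have $F_j=0$ on $Y_j$ and $F_j\ge0$ everywhere.

For $j=2$, cut $(0,\infty)$ into consecutive cells $J_1,J_2,\dots$ of
$n\tilde\sigma$-mass one. By \eqref{lattice}, $t_k$ lies within $O(1)$ cells of
$J_k$. The numbers $\alpha_k=n\tilde\mu_2(J_1\cup\dots\cup J_k)$, with
$\alpha_0=0$, have increments in $[0,1]$. Select $t_k$ if $k\le n^4$ and
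$\lfloor\alpha_k\rfloor>\lfloor\alpha_{k-1}\rfloor$. By \eqref{regular} this
selects $N_2+O(1)$ points. To get exactly $N_2$, delete the last few or add the
first few $t_k$ with $k>n^4$. This defines $Y_2$, and \eqref{count} holds.

Suppose that $t=t_k\notin Y_2$. Then $n\tilde\mu_2(J_k)<1$, or else the cells
from $J_k$ onwards have total $n\tilde\mu_2$-mass $O(1)$. In both cases a cell
$J_{k+O(1)}$ meets $S(\tilde\sigma-\tilde\mu_2)\subset[2c_0,\infty)$. Hence
$t>c_0$, and $F_2$ vanishes at a point within $\eta=Ct^{1/3}/n$ of $t$. Now
\[
 F_2(t)=-2\int\log|t-s|\,d\tilde\mu_2(s)
 +\int\log(t+s)\,d(\tilde\mu_1+\tilde\mu_3)(s).
\]
Move $t$ by at most $\eta$. The part of $\tilde\mu_2$ in $[t/2,2t]$ has density
$O(t^{-1/3})$, so it changes $F_2$ by $O(t^{-1/3}\eta\log(t/\eta))$. The rest
changes it by $O(\eta/t)$. Therefore $nF_2(t)\ge-CL$ if $t\le e^L$. On all three
levels we have now shown that $F_j(q)\le0$ and $nF_j(p)\ge-CL$.

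Let $\delta=n^{-3}$. For real $x$ with $|x|\le e^L$,
\begin{equation}\label{discrete}
 \sum_{q\in Y_j}\log\max(|x-q|,\delta)
 =n\int\log|x-s|\,d\tilde\mu_j(s)+O(L).
\end{equation}
Indeed, by \eqref{regular} the right side changes by $O(1)$ if we truncate the
logarithm at $\delta$ and discard $s>e^{2L}$. The truncated logarithm has size
and total variation $O(L)$ on $[0,e^{2L}]$, so \eqref{count} and an integration
by parts give \eqref{discrete}.

Apply \eqref{discrete} at $x$ on level $j$, and at $-x$ on the adjacent levels.
With a constant $C_{j,n}$ we find, for $0<x\le e^L$,
\[
 \log\Bigl(\bar W_j(x)\prod_{q'\in Y_j\setminus\{q\}}(x-q')^2\Bigr)
 \le C_{j,n}-nF_j(x)+O(L).
\]
At $x=q$ this is an equality, since the points of $Y_j$ are more than $\delta$
apart. Subtracting the cases $x=p$ and $x=q$ proves \eqref{refmove}.
\end{proof}

\subsection{Moving one particle}

\begin{lemma}\label{lem:move}
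With probability at least $1-e^{-r}$, all particles lie in $(0,e^L]$ and
\begin{equation}\label{move}
 \ell_p(q)^2\,W_j(q)/W_j(p)\le e^{CL}\qquad(p\in X_j,\ q\in Y_j,\ j=1,2,3).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the conditional density of a particle $p$ of level $j$ with respect
to $\kappa_j$, given all the other particles. It is $W_j$ times the square of a
polynomial of degree less than $n$, and the left side of \eqref{move} equals
$D(q)/D(p)$.

We always have $D(q)\le n^C$. For $j=2$ the reason is that
$\kappa_2(\{q\})\ge n^{-2}$. For $j=1,3$, consider the interval $[q,q+n^{-4}]$.
On it $|(\log W_j)'|\le Cn^3$ and the density of $\kappa_j$ is at least
$n^{-C}$, so Nikolskii's inequality gives the bound.

On the other hand $\kappa_j((0,e^L])\le e^{C'L}$ for some $C'$. The event that
$p\le e^L$ and $D(p)\le e^{-(C'+1)L}$ thus has probability at most $e^{-L}$.
Sum over the particles and use Lemma~\ref{lem:tail}.
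\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

\begin{proof}
We work on the event of Lemma~\ref{lem:move}. Let $\Theta_j=P_j/\bar P_j$, and
let $o_j$ be the oscillation of $\log|\Theta_j|$ on the compact set
\[
 \Omega_j=\{z\in\C:|z|\le e^L,\ \dist(z,X_j\,\triangle\,Y_j)\ge n^{-3}\}.
\]
It is finite. Put $o_0=o_4=0$.

Let $p\in X_j\setminus Y_j$ and $q\in Y_j\setminus X_j$. Of two adjacent levels
one is confined to $\T$, and $t_1>n^{-3}$. Hence $-p$ and $-q$ belong to
$\Omega_{j\pm1}$, and
\[
 \frac{W_j(p)\bar W_j(q)}{\bar W_j(p)W_j(q)}\le e^{o_{j-1}+o_{j+1}} .
\]
Multiplying \eqref{refmove} by \eqref{move} therefore gives
\begin{equation}\label{key}
 |\ell_p(q)\bar\ell_q(p)|\le
 \exp\bigl(CL+\tfrac12(o_{j-1}+o_{j+1})+\tfrac n2F_j(q)\bigr).
\end{equation}

Expand $(\Theta_j(z)/\Theta_j(z')-1)/(z-z')$ in partial fractions in $z$, and
expand each coefficient in partial fractions in $z'$. The result is
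\begin{equation}\label{identity}
 \frac{\Theta_j(z)}{\Theta_j(z')}=1+
 \sum_{p\in X_j\setminus Y_j}\ \sum_{q\in Y_j\setminus X_j}
 \frac{(z-z')(p-q)}{(z-q)(z'-p)}\,\ell_p(q)\bar\ell_q(p).
\end{equation}
For $z,z'\in\Omega_j$ the fraction in the sum is at most $e^{CL}$ in modulus.
Since $F_j(q)\le0$, we conclude from \eqref{key} that
\[
 o_j\le\tfrac12(o_{j-1}+o_{j+1})+CL,\qquad j=1,2,3 .
\]
Substituting the first and third inequalities in the second yields
$o_2\le\frac12o_2+2CL$. Thus every $o_j$ is $O(L)$.

Next, every $q\in\T\cap[0,c_0]$ belongs to $X_2$. Otherwise $q\in Y_2\setminus
X_2$, and interpolation of $\bar\ell_q$ at the nodes $X_2$ gives
\[
 1=\bar\ell_q(q)=\sum_{p\in X_2\setminus Y_2}\bar\ell_q(p)\ell_p(q).
\]
By \eqref{key} and \eqref{c0} the sum is at most $ne^{CL-c_0n/2}$, which is
impossible because $L=o(n)$.

By \eqref{weight} and \eqref{Veff},
\[
 h(z)=\sum_{t\in\T\setminus X_2}\log(1+z^2/t)
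 -n\int\log(1+z^2/t)\,d(\tilde\sigma-\tilde\mu_2)(t).
\]
Only values $t>c_0$ occur here, so $h$ is analytic in $\mathcal D$. For
$z\in\mathcal D$ both $0$ and $-z^2$ lie in $\Omega_2$. Replacing $X_2$ by $Y_2$
thus changes $\Re h(z)$ by $\log|\Theta_2(-z^2)/\Theta_2(0)|=O(L)$. After this
replacement, the counting functions of the two terms vanish on $[0,c_0]$ and
differ by $O(1)$, by \eqref{lattice} and \eqref{count}. An integration by parts
bounds their combined contribution by
$C\int_{c_0}^\infty|z|^2\,t^{-1}|t+z^2|^{-1}dt=O(1)$.
\end{proof}

\section{The third step: changing the weight}\label{sec:stable}

\subsection{Adding a few degrees}

\begin{lemma}\label{lem:few}
For $1\le d\le\log^3n$ and $|x|\le b$,
\[
 K_{n+d}(x,x)-K_{n-d}(x,x)\le Cd^3n^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal U_k(\cos\theta)=\sin((k+1)\theta)/\sin\theta$ for
$k\in\mathbb Z$ be the Chebyshev polynomials of the second kind, and put
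\[
 f_k(x)=\mathcal U_k(x/a)\psi_n(x)-\mathcal U_{k-1}(x/a)\psi_{n-1}(x),
 \qquad-d\le k<d .
\]
By the three-term recurrence, these $2d$ functions lie in the span of
$\psi_{n-d},\dots,\psi_{n+d-1}$. The polynomial factors are bounded by
$Cd\exp(Cd(|x|-a)_+^{1/2})$. Theorem~\ref{thm:one}(c) thus gives
$|f_k|\le Cdn^{1/6}$ on $[-b,b]$.

The error in the cosine formula of Theorem~\ref{thm:one}(c) has norm
$O(n^{-1/6})$ in $L^2([-a,a])$; within $n^{-2/3}$ of $\pm a$ use the uniform
bound instead. So, up to an error $O(dn^{-1/6})$ in that norm,
\[
 f_k(x)=\sqrt{2/\pi}\,(a^2-x^2)^{-1/4}
 \cos\bigl(n\Phi(\theta)+(k+\tfrac12)\theta-\tfrac\pi4\bigr),
\]
where $x=a\cos\theta$ and $\Phi(\theta)=\pi\mu_1([x,a])$. Consequently
\[
 \int_{-a}^af_kf_l\,dx=\delta_{kl}
 +\frac1\pi\int_0^\pi\sin\bigl(2n\Phi(\theta)+(k+l+1)\theta\bigr)\,d\theta
 +O(dn^{-1/6}).
\]
Here $\Phi'(\theta)$ is $\sin^2\theta$ times a smooth positive function. An
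integration by parts on $[n^{-1/3},\pi-n^{-1/3}]$ shows that the oscillatory
integral is $O(dn^{-1/3})$.

The Gram matrix of the $f_k$ on $[-a,a]$, and a fortiori on $\R$, is therefore
at least half the identity. So the $f_k$ are a basis of the span, and its
reproducing kernel $K_{n+d}-K_{n-d}$ is at most $2\sum_kf_k(x)^2$ on the
diagonal.
\end{proof}

\subsection{Comparison of kernels}

\begin{lemma}\label{lem:stable}
Let $w$ be a weight \eqref{weight} for which $h$ is analytic in $\mathcal D$ and
$|\Re h|\le C\log^2n$ there. Then $K_w-K_n=O(n^{1/3}\log^6n)$ uniformly on
$[-b,b]^2$.
\end{lemma}

\begin{proof}
The kernel $K_w$ ignores constant factors, so we may take $w=e^{-n\Ve+h}$.
Apply Bernstein's approximation theorem to $e^{\pm h/2}$ in an ellipse in
$\mathcal D$ with foci $\pm b$. It gives real polynomials $S_\pm$ of degree at
most $d=O(\log^2n)$ such that
\[
 |S_\pm e^{\mp h/2}-1|\le n^{-3}\qquad\text{on }[-b,b].
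\]
Let $u=P\sqrt w$ have norm one in $L^2(\R)$, with $\deg P<n$. Then
$\tilde u=PS_+e^{-n\Ve/2}$ lies in the span of $\psi_0,\dots,\psi_{n+d-1}$. By
Lemma~\ref{lem:crude}, it has norm at most $1+O(n^{-3})$ and differs from $u$ by
$O(n^{-3/2})$ on $[-b,b]$.

Fix $x_1,x_2\in[-b,b]$, and regard each kernel as the $2\times2$ matrix of its
values at these points. All entries are $O(n^3)$ by Lemma~\ref{lem:crude}. The
quadratic form of $K_w$ at $(c_1,c_2)$ is the maximum of
$(c_1u(x_1)+c_2u(x_2))^2$ over $u$ as above, and the forms of the $K_k$ are
described in the same way. Hence $K_w\le K_{n+d}+C\,\mathrm{Id}$. The map
$Pe^{-n\Ve/2}\mapsto PS_-\sqrt w$, for $\deg P<n-d$, similarly gives
$K_{n-d}\le K_w+C\,\mathrm{Id}$. Since also $K_{n-d}\le K_n\le K_{n+d}$,
\[
 \|K_w-K_n\|\le\|K_{n+d}-K_{n-d}\|+C .
\]
The matrix on the right is positive semidefinite, and Lemma~\ref{lem:few}
bounds its trace.
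\end{proof}

\section{Proofs of Theorems \ref{thm:global}, \ref{thm:local} and
\ref{thm:compare}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Take $b$ so large that $[-b,b]$ contains the given compact set. By
Proposition~\ref{prop:mix},
\[
 e^{n(\Ve(y)-\Ve(x))/2}K_{11}^{(n)}(x,y)
 =\sum_{\eps=0}^1\E_\eps\bigl[e^{(h(y)-h(x))/2}K_w^\eps(x,y)\bigr].
\]
Let $\mathcal E(r)$ be the event described in Proposition~\ref{prop:rigid}. On
it, $|h'|\le Cr\log n$ on $[-b,b]$, by the gradient estimate for the harmonic
function $\Re h$.

On $\mathcal E(3\log n)$ the exponential factor is $1+O(n^{-2/3}\log^2n)$. We
have $K_n=O(n)$ on $[-b,b]^2$ by Theorem~\ref{thm:one}(a) and the
Cauchy--Schwarz inequality. By Lemma~\ref{lem:stable}, the quantity under
$\E_\eps$ then equals
\[
 \tfrac12\bigl(K_n(x,y)+(-1)^\eps K_n(-x,y)\bigr)+O(n^{1/3}\log^6n).
\]

For the remaining configurations, Lemma~\ref{lem:crude} gives
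$|K_w^\eps|\le Cn^3$ and $|h'|\le Cn$. On
$\mathcal E(\sqrt n)\setminus\mathcal E(3\log n)$ the exponential factor is
bounded and the probability is at most $n^{-3}$, so the contribution is $O(1)$.
The complement of $\mathcal E(\sqrt n)$ contributes at most
$Cn^3e^{Cn^{1/3}-\sqrt n}=o(1)$. In the sum over $\eps$ the terms $K_n(-x,y)$
cancel, and the theorem follows.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:global} and \ref{thm:local}]
On $[-b,b]$, Theorem~\ref{thm:global} follows from Theorem~\ref{thm:compare}
with $x=y$ and Theorem~\ref{thm:one}(a). For $|x|\ge b$ we have $\varrho(x)=0$,
while Proposition~\ref{prop:mix} and Lemma~\ref{lem:crude} give
$0\le K_{11}^{(n)}(x,x)\le Ce^{-n}$.

In Theorem~\ref{thm:local} we have $s_n\ge cn^{2/3}$. So
Theorem~\ref{thm:compare} applies to each entry, with an error that is
$o(s_n)$. The factor $e^{n(\Ve(y)-\Ve(x))/2}$ conjugates the matrix by a
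diagonal matrix and leaves the determinant unchanged.
Theorem~\ref{thm:one}(b) completes the proof.
\end{proof}

\end{document}
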